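\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fP}{\mathfrak P}
\newcommand{\hW}{\widehat W}
\newcommand{\hV}{\widehat V}
\newcommand{\br}{\bar\rho}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Stationary Measures for Multispecies Half-Line ASEP\\
by Telescoping and Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

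\begin{document}
\maketitle

\begin{abstract}
Bufetov and Tian recently built stationary measures of the multispecies ASEP
on the half-line from reflected double rows of stochastic vertices, called
engines. We give a short, self-contained proof of their theorem. Two local
identities, checked by hand, show that an engine commutes with the dynamics on
configurations with finitely many particles. Monotonicity extends this to all
configurations. The proof uses no fusion, analytic continuation or ergodic
theory, and the density parameters need not be ordered. We also give a short
derivation of their formula for the first two sites of the two-species measure.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The multispecies asymmetric simple exclusion process (ASEP) describes several
nested exclusion processes run with common clocks. On the ring and on the full
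line, its stationary measures are given by multiline queues. This was shown by
Ferrari and Martin \cite{FM} in the totally asymmetric case and by Martin
\cite{Martin} in general; a matrix product form was found in \cite{PEM}.
Aggarwal, Nicoletti and Petrov \cite{ANP} recognized the queues as colored
vertex models and deduced stationarity from the Yang--Baxter equation. For one
species on the half-line, see \cite{Liggett,Grosskinsky,SW}. Queues for a
finite open system with different boundary rules appear in \cite{MVP}.

Bufetov and Tian \cite{BT} extended the vertex construction to the half-line
with injection of the strongest color. Their proof, the only one we know, fuses
the bulk and boundary weights, continues them analytically, and degenerates the
Yang--Baxter and reflection equations to queues. This gives a commutation
relation with a discrete-time chain. An ergodic argument then shows that the
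queues forget their distant input, and a scaling limit recovers the ASEP. In
\cite[Section~4]{BT} they ask for a shorter route.

The route taken here has two steps. First, we commute an engine directly with
the ASEP generator. The commutator telescopes, by one identity in the bulk and
one at the boundary, and the term left at the far end vanishes when the input
has finitely many particles. Second, both the engine and the dynamics preserve
the sitewise order of colors and respect increasing limits. Every configuration
is an increasing limit of finite ones, so the two commute on \emph{all}
configurations. In particular, we never need to know that the queues are stable.

Several ingredients come from earlier work. The engines, their realization by
independent random variables, and the monotonicity of the total queue length
are from \cite{BT}. The plan of transporting a trivial stationary measure by a
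commuting operator is from \cite{ANP,BT}. Our local identities are
infinitesimal forms of the Yang--Baxter and reflection equations
\cite{Sutherland,Sklyanin}. Such telescoping ``hat relations'' are standard in
the matrix product ansatz. They are used in \cite{PEM,AAMP} for the
multispecies ring (see also \cite[Section~4.4]{ANP}), and in
\cite{Lazarescu,LP} for double rows of the one-species open ASEP. Starting a
queue empty from far away is the method of Loynes \cite{Loynes}. Our
contributions are a direct check of the two identities for any number of
colors, the monotone passage to infinite volume, and the calculation in
Section~\ref{sec:correlations}.

\subsection{The stationary measure construction}

Write $\NN=\{1,2,\ldots\}$ and $\cC_m=\{0,1,\ldots,m\}$. Color $0$ is a hole,
and the colors are ranked by strength as $1\succ2\succ\cdots\succ m\succ0$. Fix
$0\le q<1$ and $\alpha>0$. In the half-line ASEP on $\cC_m^\NN$, two neighbors
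swap at rate $1$ if the left one is stronger, and at rate $q$ if the right one
is stronger. Site $1$ is reset to color $1$ at rate $(1-q)\alpha$. We denote the
semigroup by $\fP_t$.

Let $[\,\cdot\,]$ denote an indicator, and set $0^0=1$ and $q^\infty=0$. For
$\rho\in(0,1)$ with $\rho>1-\alpha$, put $\br=1-\rho$ and
\begin{equation}
\label{eq:parameters}
 \gamma=\min\{\alpha,1\},\qquad x=1-\frac\gamma\alpha,\qquad
 \beta=\frac{(1-\gamma)\br}{\gamma\rho}\in[0,1).
\end{equation}
Thus $x=0$ if $\alpha\le1$, and $\beta=0$ if $\alpha\ge1$.

\paragraph{Usual and return vertices.}
Both are instances of one rule on an ordered alphabet $\{1,\ldots,n\}$. A
\emph{carrier} $G=(G_1,\ldots,G_{n-1})$ holds $G_k$ arrows with letter $k$,
where $G_{n-1}=\infty$ is allowed. Each vertex has its own independent variables
\[
 S\sim\operatorname{Ber}(\rho),\qquad F\sim\operatorname{Ber}(x),\qquad
 R\in\NN\ \text{ with }\ \PP(R>k)=q^k.
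\]
List the arrows in increasing order and continue the list with $n,n,\ldots$. Its
$R$th entry $c$ is the \emph{drawn letter}. The vertex turns an input letter $i$
into the output
\begin{equation}
\label{eq:rule}
 j=\begin{cases}
 n,&S=0,\\
 \min\{i,c\},&S=1,\ F=0,\\
 c,&S=1,\ F=1.
 \end{cases}
\end{equation}
The carrier becomes $G+E_i-E_j$, where $E_1,\ldots,E_{n-1}$ are the unit vectors
and $E_n=0$. Hence
\begin{equation}
\label{eq:tail}
 \PP(j>k)=\br+\rho\,x^{[i\le k]}q^{G_1+\cdots+G_k},\qquad 0\le k<n.
\end{equation}

Now take $n=m+1$. In a \emph{usual vertex}, the letters stand for the colors
$1,2,\ldots,m,0$ in this order, and $G_m=\infty$. In a \emph{return vertex},
they stand for $0,m,\ldots,2,1$, and the carrier is finite. Taking differences
in \eqref{eq:tail} gives exactly the weights in \cite[Figures~1 and~2]{BT}.

\paragraph{Boundary vertices.}
A boundary vertex forgets the usual carrier. It emits a return carrier that
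contains only holes, and their number $H_0$ has the $q$-Poisson law
\[
 \pi_\beta(\ell)=(\beta;q)_\infty\frac{\beta^\ell}{(q;q)_\ell},\quad\ell\ge0,
 \qquad\text{where }(z;q)_\ell=\prod_{0\le k<\ell}(1-zq^k).
\]

\begin{definition}[\cite{BT}]
The $m$th \emph{engine} on $N$ sites, with density $\rho=\rho_m$, is the
following Markov kernel $\fE^{N,m}$ on $\cC_m^N$. The carrier
$\mathbf0^{(m)}=(0,\ldots,0,\infty)$ passes through usual vertices at sites
$N,\ldots,1$ and turns the input $\eta$ into a word $v$. The boundary vertex
emits a return carrier. This carrier passes through return vertices at sites
$1,\ldots,N$ and turns $v$ into the output $\xi$. Starting from the word
$\mathbf0$ of holes, set
\[
 \mu^N_{\mathrm{eng}}=\delta_{\mathbf0}\,\fE^{N,1}\fE^{N,2}\cdots\fE^{N,r}.
\]
\end{definition}

Local convergence means convergence of the marginal on every finite set of
sites.

\begin{theorem}
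\label{thm:main}
Let $0\le q<1$ and $\alpha>0$, and let $\rho_1,\ldots,\rho_r\in(0,1)$ all exceed
$1-\alpha$. As $N\to\infty$, the laws $\mu^N_{\mathrm{eng}}$ converge locally to
a probability measure $\mu^{\alpha,\rho_1,\ldots,\rho_r}$ on $\cC_r^\NN$, and
this measure is stationary for the half-line ASEP.
\end{theorem}

This contains \cite[Theorem~1.2]{BT}, where it is also assumed that
$1/2<\rho_1<\cdots<\rho_r$. We deduce it from a statement about a single engine.

\begin{theorem}
\label{thm:commutation}
Let $m\ge1$, and let $\rho_m\in(0,1)$ exceed $1-\alpha$. For every
$\eta\in\cC_m^\NN$, the laws $\fE^{N,m}(\eta|_{\{1,\ldots,N\}},\cdot)$ converge
locally to a law $\fE_m(\eta,\cdot)$. The limiting kernel satisfies
$\fP_t\fE_m=\fE_m\fP_t$ for all $t\ge0$.
\end{theorem}

\subsection{The first two sites of the two-species stationary measure}

The same local identities also lead to the second result of \cite{BT}. Set
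\[
 J_i=\rho_i(1-\rho_i),\quad j_i=\frac{J_i}\alpha,\quad \Delta=j_1-j_2,\quad
 \theta=q+(1-q)\rho_2,\quad \sigma=(1-q)\alpha+q(1-j_1).
\]

\begin{theorem}[{\cite[Theorem~1.4]{BT}}]
\label{thm:two-site}
Let $\xi$ have one of the following laws:
\begin{itemize}
\item[\textup{(H)}] $\mu^{\alpha,\rho_1,\rho_2}$, where
$\max\{1/2,1-\alpha\}<\rho_1<\rho_2<1$;
\item[\textup{(L)}] a local limit point of $\mu^{\alpha,u,\rho_2}$ as
$u\downarrow1-\alpha$, where $\alpha\le1/2$, $1-\alpha<\rho_2<1$, and we put
$\rho_1=\alpha$.
\end{itemize}
With rows and columns ordered as $0,2,1$, the probabilities
$p_{ik}=\PP(\xi_1=i,\xi_2=k)$ are
\begin{equation}
\label{eq:table}
 \begin{pmatrix}
 j_2^2&\Delta\bigl(j_2+j_1(1-\theta)\bigr)&j_1(1-j_1)-\Delta(1-j_1\theta)\\[1mm]
 \Delta\bigl(j_1\theta(1-\theta)+qj_2\bigr)&\Delta(j_1\theta^2-qj_2)
   &\Delta(1-j_1\theta)\\[1mm]
 j_2\sigma-\Delta j_1\theta(1-\theta)&\Delta\bigl(\sigma+j_1\theta(1-\theta)\bigr)
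   &1-j_1-j_1\sigma
 \end{pmatrix}.
\end{equation}
\end{theorem}

By \cite[Remark~1.3]{BT}, the limit point in (L) is unique. We neither use nor
reprove this fact.

\paragraph{Organization of the paper.}
Section~\ref{sec:preliminaries} collects elementary facts about the dynamics and
the vertices. Section~\ref{sec:local} proves the two local identities, and
Section~\ref{sec:stationarity} deduces Theorems~\ref{thm:main}
and~\ref{thm:commutation}. Section~\ref{sec:correlations} is needed only for
Theorem~\ref{thm:two-site}. No result of \cite{BT} is used in the proofs.

\section{Preliminaries}
\label{sec:preliminaries}

Write $\eta\preceq\eta'$ if $\eta'$ is at least as strong as $\eta$ at every
site. Write $\zeta^\ell\uparrow\eta$ if the sequence $\zeta^\ell$ increases in
this order and eventually agrees with $\eta$ at each site. A configuration is
\emph{finite} if all but finitely many of its sites are holes. Replacing all
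colors to the right of site $N$ by holes gives the \emph{truncation} $\eta^N$,
and $\eta^N\uparrow\eta$. We call a map $\Phi$ \emph{regular} if it preserves
the order and $\zeta^\ell\uparrow\eta$ implies
$\Phi(\zeta^\ell)\uparrow\Phi(\eta)$.

\subsection{The graphical construction}

For $a\ge1$, bond $a$ joins sites $a$ and $a+1$ and rings at rate $1$. At a
ring, the two colors are swapped with probability $q$. Otherwise they are sorted
so that the stronger one is on the right. At rate $(1-q)\alpha$ we apply the map
$\Pi$ that resets site $1$ to color $1$. Let $\Psi_t(\eta)$ be the resulting
configuration at time $t$. Each move preserves the order, and each coordinate of
$\Psi_t(\eta)$ depends on finitely many coordinates of $\eta$. So $\Psi_t$ is
almost surely regular.

Let $h_a$ be the generator of bond $a$, and let $h_0=(1-q)\alpha(\Pi-1)$. The
half-line generator is $\cL=\sum_{a\ge0}h_a$. On $N$ sites we use
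$\cL_N=h_0+\cdots+h_{N-1}$ and $\fP^N_t=e^{t\cL_N}$.

\begin{lemma}
\label{lem:speed}
Fix $t\ge0$ and $N>k\ge1$, and put
$\varepsilon_N=\PP(\operatorname{Poisson}(t)\ge N-k)$.
\begin{itemize}
\item[\textup{(i)}] If $\eta=\eta^k$, then with probability at least
$1-\varepsilon_N$ no particle reaches site $N$ by time $t$. On this event the
dynamics on $N$ sites and on the half-line agree.
\item[\textup{(ii)}] If $|f|\le1$ depends only on the first $k$ sites and
$s\le t$, then any two of $\fP_s^{N-1}f$, $\fP_s^Nf$, $\fP_sf$ differ by at most
$2\varepsilon_N$.
\end{itemize}
\end{lemma}

\begin{proof}
A particle can reach site $N$ only if the bonds $k,\ldots,N-1$ ring in this
order. A discrepancy between the three dynamics can reach site $k$ only if they
ring in the opposite order. By time $t$, each of these events has probability
$\varepsilon_N$.
\end{proof}

\subsection{Monotonicity of a row}

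\begin{lemma}
\label{lem:monotone}
Fix the entering carrier of a usual or return row, and fix $(S,F,R)$ at all its
vertices. Then the output word is an order-preserving function of the input
word.
\end{lemma}

\begin{proof}
Fix $k<n$. At a given vertex put $g=G_1+\cdots+G_k$, $A=[i\le k]$ and
$B=[j\le k]$, and let $g'$ be the outgoing value of $g$. By \eqref{eq:rule},
\begin{equation}
\label{eq:threshold}
 B=S\max\bigl\{[R\le g],\,A(1-F)\bigr\},\qquad g'=g+A-B.
\end{equation}
Raising $g$ or $A$ by one raises $B$ by zero or one, so neither $B$ nor $g'$
decreases. By induction along the row, all the values $B$ and $g'$ are
nondecreasing functions of the inputs $A$. This holds for every $k$, and the
order of the letters is the order of strength or its reverse.
\end{proof}

\section{Local relations}
\label{sec:local}

We regard the usual and return vertices at site $a$ as Markov kernels $W_a$ and
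$\hW_a$, acting on the color at $a$ and on the carrier. The boundary vertex is a
kernel $K$ acting on the carrier alone. Let $V_a$ and $\hV_a$ be the vertices
$W_a$ and $\hW_a$ with $S=1$ and $F=0$ imposed. Products of kernels are written
in the order in which they act. Set
\[
 \kappa=(1-q)\rho,\qquad \lambda=\rho(1-x)=\gamma\rho/\alpha .
\]

\subsection{The bulk relation}

\begin{proposition}
\label{prop:bulk}
For every $a\ge1$,
\begin{align*}
 h_aW_{a+1}W_a-W_{a+1}W_ah_a&=\kappa\,(W_{a+1}V_a-V_{a+1}W_a),\\
 h_a\hW_a\hW_{a+1}-\hW_a\hW_{a+1}h_a&=\kappa\,(\hW_a\hV_{a+1}-\hV_a\hW_{a+1}).
\end{align*}
\end{proposition}

\begin{proof}
List the two sites in the order in which the carrier visits them. In both rows,
$h=h_a$ then swaps the letters $(i,i')$ at rate $q^{[i<i']}$. So the two
identities are the same statement about the rule \eqref{eq:rule}. All matrix
entries are polynomials in $q$ and $x$, so we may assume $q,x>0$. Fix the
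entering carrier $G$, the inputs $(i,i')$ and the outputs $(j,j')$. These
determine the outgoing carrier, which is the same in every term.

Put $\tau_k=\rho q^{G_1+\cdots+G_k}$ for $0\le k<n$, and $\tau_n=-\br/x$. Define
\[
 W^z(i,j)=z^{[i\le j-1]}\tau_{j-1}-z^{[i\le j]}\tau_j .
\]
By \eqref{eq:tail}, $W=W^x$ and $\rho V=W^0$. The first vertex multiplies
$\tau_l$ by $q^{[i\le l]-[j\le l]}$ for every $0\le l\le n$. Hence the weight of
$W^y$ followed by $W^z$ is
\begin{equation}
\label{eq:two-vertices}
 \sum_{k,l}\pm\,\tau_k\tau_l\,q^{-[j\le l]}\chi_{kl}^{y,z}(i,i'),
 \qquad
 \chi_{kl}^{y,z}(i,i')=y^{[i\le k]}q^{[i\le l]}z^{[i'\le l]}.
\end{equation}
Here $k\in\{j-1,j\}$, $l\in\{j'-1,j'\}$, and the sign is $(-1)^{j-k+j'-l}$.
Write $\chi_{kl}=\chi_{kl}^{x,x}$, and let $M(j,j')$ be \eqref{eq:two-vertices}
at $y=z=x$.

Applying $h$ after the two vertices gives the weight
\[
 q^{[j'<j]}M(j',j)-q^{[j<j']}M(j,j')
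 =\sum_{k,l}\pm\,\tau_k\tau_l\,(\chi_{lk}-\chi_{kl})(i,i').
\]
Indeed, for $j\ne j'$ we have $[j\le l]=[j<j']$ throughout
\eqref{eq:two-vertices}, and for $j=j'$ both sides vanish. Applying $h$ before
the two vertices replaces $\chi_{kl}$ in $M(j,j')$ by $h\chi_{kl}$, where
$(h\chi)(i,i')=q^{[i<i']}(\chi(i',i)-\chi(i,i'))$. Finally, $[j\le l]=[k<l]$
whenever $k\in\{j-1,j\}$ and $k\ne l$. It therefore suffices to show that, for
all $k$ and $l$,
\begin{equation}
\label{eq:scalar}
 h\chi_{kl}-(1-q)\bigl(\chi^{x,0}_{kl}-\chi^{0,x}_{kl}\bigr)
 =q^{[k<l]}(\chi_{lk}-\chi_{kl}).
\end{equation}

Let $k\le l$. Each function involved depends on a letter only through its class:
at most $k$, in $(k,l]$, or above $l$. Index rows by the class of $i$ and
columns by the class of $i'$. Then
\begingroup
\small
\setlength{\arraycolsep}{3pt}
\begin{align*}
 \chi_{kl}&=\begin{pmatrix}qx^2&qx^2&qx\\ qx&qx&q\\ x&x&1\end{pmatrix},&
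 \chi_{lk}&=\begin{pmatrix}qx^2&qx&qx\\ x^2&x&x\\ x&1&1\end{pmatrix},\\
 h\chi_{kl}&=\begin{pmatrix}0&q^2x(1-x)&q(1-q)x\\ qx(x-1)&0&q(x-q)\\
   (q-1)x&q-x&0\end{pmatrix},&
 h\chi_{lk}&=\begin{pmatrix}0&qx(x-q)&q(1-q)x\\ x(q-x)&0&q(1-x)\\
   (q-1)x&x-1&0\end{pmatrix},\\
 \chi^{x,0}_{kl}-\chi^{0,x}_{kl}
   &=\begin{pmatrix}0&0&qx\\ -qx&-qx&0\\ -x&-x&0\end{pmatrix},&
 \chi^{x,0}_{lk}-\chi^{0,x}_{lk}
   &=\begin{pmatrix}0&qx&qx\\ 0&x&x\\ -x&0&0\end{pmatrix}.
\end{align*}
\endgroup
Subtract $1-q$ times the third line from the second. The result is $qZ$ on the
left and $-Z$ on the right, where
\[
 Z=\chi_{lk}-\chi_{kl}
 =\begin{pmatrix}0&qx(1-x)&0\\ x(x-q)&(1-q)x&x-q\\ 0&1-x&0\end{pmatrix}.
\]
This is \eqref{eq:scalar} for both orders of two distinct indices. If $k=l$, the
middle class is empty, and the four remaining entries of $Z$ vanish.
\end{proof}

\subsection{The boundary relation}

We first compute the effect of $K\hV_1$ and $K\hW_1$ on an input color $v$.
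Encode the law of the output color and the return carrier by its generating
function. The output color $j$ is marked by $e_j$, each arrow of color $k\ne1$
is marked by $y_k$, and $y_1=1$. We divide every generating function by
$\EE\,y_0^{H_0}$.

Since $(1-q^\ell)\pi_\beta(\ell)=\beta\pi_\beta(\ell-1)$, the event that the
drawn color is a hole has weight $\beta y_0$. Otherwise the drawn color is $1$,
with weight $1-\beta y_0$. An output $j$ multiplies the weight by $e_jy_v/y_j$,
and $\hV_1$ outputs the weaker of $v$ and the drawn color. So $K\hV_1$ and
$K\hW_1$ send $v$ to
\begin{equation}
\label{eq:XY}
 Y(v)=\beta y_ve_0+(1-\beta y_0)e_v
 \qquad\text{and}\qquad
 X(v)=(1-\lambda)y_ve_1+\lambda Y(v),
\end{equation}
respectively. The second formula uses $\beta x=0$: if $F=1$ can occur, then
$H_0=0$ and the drawn color is $1$.

\begin{proposition}
\label{prop:boundary}
We have
$h_0W_1K\hW_1-W_1K\hW_1h_0=\kappa\,(W_1K\hV_1-V_1K\hW_1)$.
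\end{proposition}

\begin{proof}
Fix the input color, and condition on the color $c$ drawn by the usual vertex.
Let $d$ be the stronger of the two. Since $K$ forgets the usual carrier, only the
color leaving the usual vertex matters. For $V_1$ this color is $d$. For $W_1$
it is $0$, $c$ or $d$, with probabilities $\br$, $\rho x$ and $\lambda$. For
$\Pi W_1$ the same holds with $1$ in place of $d$. Put
$\overline Y=\br Y(0)+\rho xY(c)+\lambda Y(d)$.

Applied at the output, $\Pi$ replaces every $e_j$ by $e_1$. In particular it
fixes the term $y_ve_1$ of $X(v)$. After division by $1-q$, the claim therefore
reads
\[
 \alpha\lambda\bigl(X(1)-X(d)+\overline Y-\overline Y\Pi\bigr)
 =\rho\bigl(\overline Y-X(d)\bigr).
\]
As $\alpha\lambda=\gamma\rho$, this is equivalent to
\[
 \gamma\bigl(X(1)-\overline Y\Pi\bigr)=(1-\gamma)\bigl(\overline Y-X(d)\bigr).
\]
If $\alpha\ge1$, then $\gamma=1$, $\beta=0$ and $X(1)=\overline Y\Pi=e_1$, so
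both sides vanish. If $\alpha<1$, then $x=0$, $\lambda=\rho$ and
$\overline Y=\br e_0+\rho Y(d)$. Now \eqref{eq:XY} gives
\[
 X(1)-\overline Y\Pi=\rho\beta\,(e_0-y_de_1),\qquad
 \overline Y-X(d)=\br\,(e_0-y_de_1),
\]
and $\gamma\rho\beta=(1-\gamma)\br$ by \eqref{eq:parameters}.
\end{proof}

\section{Stabilization and stationarity}
\label{sec:stationarity}

\subsection{The infinite engine}

Fix $m$. Sample $H_0$ and the variables $(S,F,R)$ of a usual and a return vertex
at every site of $\NN$. A usual vertex with input $0$ does not change the
carrier $\mathbf0^{(m)}$. For finite $\eta$ we may thus run the engine on the
whole half-line, with the usual carrier equal to $\mathbf0^{(m)}$ beyond the
last particle. Call the output $\Phi(\eta)$. The return row moves to the right,
so the first $N$ sites of $\Phi(\eta^N)$ have the law
$\fE^{N,m}(\eta|_{\{1,\ldots,N\}},\cdot)$.

\begin{lemma}
\label{lem:regular}
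For every $\eta\in\cC_m^\NN$ the sitewise limit $\Phi(\eta)=\lim_N\Phi(\eta^N)$
exists, and the map $\Phi$ is regular.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:monotone}, $\Phi$ preserves the order on finite
configurations. So $\Phi(\eta^N)$ increases with $N$, and it stabilizes at each
site because there are finitely many colors. The limit preserves the order too.
If $\zeta^\ell\uparrow\eta$ and $N$ is fixed, then
$\eta^N\preceq\zeta^\ell\preceq\eta$ for large $\ell$. Hence
$\Phi(\eta^N)\preceq\lim_\ell\Phi(\zeta^\ell)\preceq\Phi(\eta)$, and we let
$N\to\infty$.
\end{proof}

Let $\fE_m(\eta,\cdot)$ be the law of $\Phi(\eta)$. The lemma proves the first
assertion of Theorem~\ref{thm:commutation}.

\subsection{The commutation relation on \texorpdfstring{$N$}{N} sites}

\begin{proposition}
\label{prop:finite}
We have $\cL_N\fE^{N,m}-\fE^{N,m}\cL_N=-\kappa D_N$, where $D_N$ is a difference
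of two stochastic matrices on $\cC_m^N$. Moreover, $D_Nf(\eta)=0$ whenever
$\eta_N=0$ and $f$ does not depend on site $N$.
\end{proposition}

\begin{proof}
Put $\cE=W_N\cdots W_1K\hW_1\cdots\hW_N$. Let $\cE_a$ be this product with $W_a$
replaced by $V_a$, and let $\widehat\cE_a$ be the product with $\hW_a$ replaced
by $\hV_a$. Set $D_a=\cE_a-\widehat\cE_a$ for $1\le a\le N$, and $D_0=0$. Each
$h_a$ commutes with the factors of $\cE$ that do not involve its sites. So
Propositions~\ref{prop:bulk} and~\ref{prop:boundary} give
\[
 h_a\cE-\cE h_a=\kappa\,(D_a-D_{a+1}),\qquad 0\le a<N.
\]
Sum over $a$, set the entering carrier to $\mathbf0^{(m)}$, and sum over the
outgoing carrier. This is the first claim.

If $\eta_N=0$, both $V_N$ and $W_N$ leave $\mathbf0^{(m)}$ unchanged. Also, the
colors produced at site $N$ do not affect the output at sites $1,\ldots,N-1$.
Thus $\cE_Nf(\eta)=\cE f(\eta)=\widehat\cE_Nf(\eta)$ for $f$ as stated.
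\end{proof}

\subsection{Stationarity}

\begin{proof}[Proof of Theorem~\ref{thm:commutation}]
First let $\eta$ be finite, and let $|f|\le1$ depend on finitely many sites.
Choose $k$ such that $\eta=\eta^k$ and $f$ depends only on the first $k$ sites.
For $N>k$, differentiate $\fP^N_s\fE^{N,m}\fP^N_{t-s}f$ in $s$. By
Proposition~\ref{prop:finite},
\[
 \fP^N_t\fE^{N,m}f(\eta)-\fE^{N,m}\fP^N_tf(\eta)
 =-\kappa\int_0^t\fP^N_sD_N\fP^N_{t-s}f(\eta)\,ds .
\]
By Lemma~\ref{lem:speed}, the left side is within $4\varepsilon_N$ of
$\fP_t\fE_mf(\eta)-\fE_m\fP_tf(\eta)$. In the integrand, replacing
$\fP^N_{t-s}f$ by $\fP^{N-1}_{t-s}f$ costs at most $4\varepsilon_N$. The new
function does not depend on site $N$, so $D_N$ annihilates it unless site $N$ is
occupied at time $s$. That event has probability at most $\varepsilon_N$. Hence
the integrand is at most $6\varepsilon_N$ in absolute value. Letting
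$N\to\infty$ gives $\fP_t\fE_mf(\eta)=\fE_m\fP_tf(\eta)$.

Now let $\eta$ be arbitrary, and take $\Phi$ and $\Psi_t$ independent. We have
just shown that $\Phi(\Psi_t(\eta^N))$ and $\Psi_t(\Phi(\eta^N))$ have the same
law. Both maps are regular, so these configurations increase to
$\Phi(\Psi_t(\eta))$ and $\Psi_t(\Phi(\eta))$. The limits therefore have the
same law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi_1,\ldots,\Phi_r$ be independent infinite engines with densities
$\rho_1,\ldots,\rho_r$. Put $\xi^{N,0}=\mathbf0$ and
$\xi^{N,m}=\bigl(\Phi_m(\xi^{N,m-1})\bigr)^N$. The first $N$ sites of
$\xi^{N,r}$ have the law $\mu^N_{\mathrm{eng}}$. By Lemma~\ref{lem:regular} and
induction on $m$,
\[
 \xi^{N,m}\uparrow\Phi_m\circ\cdots\circ\Phi_1(\mathbf0)
 \qquad\text{as }N\to\infty .
\]
So $\mu^N_{\mathrm{eng}}$ converges locally to
$\mu=\delta_{\mathbf0}\fE_1\cdots\fE_r$.

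In the first engine, the usual vertices always draw color $1$, so their output
ignores the input. Thus $\fE_1(\eta,\cdot)$ is the same law $\mu_1$ for every
$\eta\in\cC_1^\NN$. The dynamics preserves $\cC_m^\NN$ for each $m\ge1$, and
Theorem~\ref{thm:commutation} gives
\[
 \mu\fP_t=\delta_{\mathbf0}\fP_t\fE_1\cdots\fE_r=\mu_1\fE_2\cdots\fE_r=\mu .
 \qedhere
\]
\end{proof}

\section{Boundary correlations}
\label{sec:correlations}

We now prove Theorem~\ref{thm:two-site}. The table \eqref{eq:table} depends on
$\rho_1$ only through $J_1$, continuously, and $J_1$ takes the same value at
$\alpha$ and $1-\alpha$. So (L) follows from (H), which we assume from now on.

Let $\eta\sim\mu_1$ be the input of the second engine, $v$ the output of its
usual row, and $\xi$ its final output. Unless stated otherwise, $\rho$, $\beta$,
$\lambda$ and $\kappa$ refer to this engine. Let $g_a$ be the number of arrows
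of color $1$ in its usual carrier between sites $a$ and $a+1$, defined as the
increasing limit over truncations of $\eta$. Then
\begin{equation}
\label{eq:queue}
 g_{a-1}=g_a+\eta_a-[v_a=1],\qquad
 \PP(v_a=2\mid\eta,g_a,v_{a+1})=\rho\,x^{\eta_a}q^{g_a},
\end{equation}
and $v_a=0$ exactly when $S=0$ at the usual vertex at site $a$. We derive four
linear equations for the law of $(v_1,v_2)$ and then apply the return row.

\subsection{The one-species input}

We begin with the matrix product relations of \cite{DEHP,Grosskinsky,SW}, which
can be read off from the first engine. For a bounded measurable function $\psi$
and a binary word $\omega$ of length $\ell$, write
\[
 \av\omega=\EE\bigl[\psi(\eta_{\ell+1},\eta_{\ell+2},\ldots);\
 \eta_1\cdots\eta_\ell=\omega\bigr].
\]

\begin{lemma}
\label{lem:mpa}
We have $\av{0\omega}=j_1\av\omega$ and
$\av{10}-q\av{01}=(1-q)J_1(\av0+\av1)$.
\end{lemma}

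\begin{proof}
In this proof the parameters refer to the first engine. Its return row receives
independent $\operatorname{Ber}(\rho)$ inputs. By \eqref{eq:XY}, the coefficient
of $e_0$ in $\br X(0)+\rho X(1)$ is the constant $\lambda(\br+\rho\beta)=j_1$.
So $\eta_1=0$ has probability $j_1$, and given this event the carrier again has
the law $\pi_\beta$. This proves the first relation.

For the second, we may assume that $\psi$ depends on finitely many sites. Put
$f(\eta)=\eta_1\psi(\eta_2,\eta_3,\ldots)$, and apply stationarity to
$(1-\eta_1)f(\eta_2,\eta_3,\ldots)$. The generator $h_0$ contributes
$-(1-q)\alpha\av{01}=-(1-q)J_1\av1$, and $h_1$ contributes $\av{10}-q\av{01}$.
By the first relation and stationarity, the other bonds contribute
$j_1\EE(\cL-h_0)f=-j_1\EE h_0f=-(1-q)J_1\av0$. These three terms sum to zero.
\end{proof}

The next lemma is the only place where we use $1/2<\rho_1<\rho_2$. Its proof
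follows the stability estimates in \cite[Section~4.5]{BT}.

\begin{lemma}
\label{lem:stable}
Almost surely, $g_a<\infty$ for all $a$.
\end{lemma}

\begin{proof}
The number of holes in the return carrier of the first engine is a birth--death
chain. From state $\ell$ it moves up with probability
$\br_1(\br_1+\rho_1xq^\ell)$ and down with probability $\rho_1^2(1-q^\ell)$.
Since $\rho_1>1/2$, it is positive recurrent, so its value at site $n$ is $o(n)$
almost surely. Conservation of holes gives $\eta_1+\cdots+\eta_n=\rho_1n+o(n)$.

Choose $b\in\NN$ with $\rho_2(1-q^b)>\rho_1$. A usual vertex entered by at least
$b$ arrows of color $1$ emits one whenever $S=1$ and $R\le b$. For any
truncation of $\eta$, consider the last time the carrier held fewer than $b$
such arrows. This gives
\[
 g_0\le b+\sup_{n\ge0}\sum_{a=1}^n\bigl(\eta_a-S_a[R_a\le b]\bigr),
\]
which is finite by the law of large numbers. Finally, $g_a\le g_0+a$.
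\end{proof}

\subsection{The usual row}

Write $u_{ik}=\PP(v_1=i,v_2=k)$, $u_a=\PP(v_a=2)$ and $w=u_{20}/\br$. Note that
$u_{02}=\br u_2$.

\begin{proposition}
\label{prop:equations}
We have
\begin{align}
 (1-q)u_{21}&=u_1-w,\label{eq:A}\\
 w-qu_2&=(1-q)\bigl((1-\gamma)w+(1-q)J_1u_1\bigr),\label{eq:B}\\
 \theta u_2-w&=(1-q)(\gamma-\br)u_1,\label{eq:C}\\
 (\gamma-\br)u_1&=J_1-J_2.\label{eq:D}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:queue},
\[
 u_1=\rho\,\EE[x^{\eta_1}q^{g_1}],\qquad
 u_2=\rho\,\EE[x^{\eta_2}q^{g_2}],\qquad
 w=\rho\,\EE[x^{\eta_1}q^{g_2+\eta_2}].
\]
Since $q^{g_1}-q^{g_2+\eta_2}=(1-q)q^{g_1}[v_2=1]$, we obtain \eqref{eq:A}.

Next, use Lemma~\ref{lem:mpa} with $\psi(\eta)=\EE[q^{g_0}\mid\eta]$. Then
$u_1=\rho(\av0+x\av1)$, and
\begin{align*}
 (w-qu_2)/\rho&=(1-q)\av{00}+q(1-x)\av{01}+(x-q)\av{10}\\
 &=(1-q)\bigl(\av{00}+q\av{01}+(x-q)J_1(\av0+\av1)\bigr).
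\end{align*}
Split $\av{00}+q\av{01}$ into fractions $1-\gamma$ and $\gamma$. The first part
equals $(1-\gamma)w/\rho$, because $(1-\gamma)x=0$. The second equals
$(1-x)J_1(\av0+q\av1)$, and it combines with the last term to give
$(1-q)J_1u_1/\rho$. This proves \eqref{eq:B}.

The remaining two equations express the stationarity of $\eta$. Let $U$ be the
kernel of the usual row, and let $U'$ be the same kernel with $V_1$ in place of
$W_1$. Let $\phi$ be a bounded function of $(g_0,v_1)$. On finite
configurations, Proposition~\ref{prop:bulk} telescopes as in the proof of
Proposition~\ref{prop:finite} and gives
\[
 \cL U\phi=\Theta,\qquad\text{where}\quad
 \Theta=h_0U\phi+\kappa(U'-U)\phi+Uh_1\phi .
\]
The ASEP on finite configurations does not explode, so Dynkin's formula gives
\[
 \fP_tU\phi(\eta^N)-U\phi(\eta^N)=\int_0^t\fP_s\Theta(\eta^N)\,ds .
\]
Both $U\phi$ and $\Theta$ are expectations of bounded functions of
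$(\eta_1,\eta_2,g_2)$. As in Lemma~\ref{lem:regular}, $g_2$ respects increasing
limits of the input. Moreover, $\Psi_s(\eta^N)\uparrow\Psi_s(\eta)\sim\mu_1$, so
by Lemma~\ref{lem:stable} the value of $g_2$ along this sequence is eventually
constant. Averaging over $\eta$ and letting $N\to\infty$ yields
$\EE\,\Theta(\eta)=0$.

Take $\phi=[v_1=2]$. The first two terms of $\EE\,\Theta$ sum to
\begin{equation}
\label{eq:boundary-terms}
 (1-q)\bigl(-\alpha\lambda\av0+\rho\av0-\rho u_1\bigr)
 =-(1-q)(\gamma-\br)u_1,
\end{equation}
where we used $\alpha\lambda=\gamma\rho$ and
$(1-\gamma)\rho\av0=(1-\gamma)u_1$. By \eqref{eq:A}, the third term is
\[
 u_{12}+qu_{02}-u_{20}-qu_{21}=\theta u_2-u_1+(1-q)u_{21}=\theta u_2-w .
\]
This proves \eqref{eq:C}.

Finally, take $\phi=\min\{g_0,M\}$. The third term vanishes. The first two
compare outcomes with the same finite value of $g_1$, so they are bounded
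uniformly in $M$, and we may let $M\to\infty$. In
\[
 g_0=g_1+\eta_1-[v_1\ne0]+[v_1=2],
\]
the four summands then contribute $0$, $(1-q)\alpha j_1=(1-q)J_1$,
$-\kappa\br=-(1-q)J_2$, and \eqref{eq:boundary-terms}. This proves \eqref{eq:D}.
\end{proof}

\subsection{The return row}

\begin{proof}[Proof of Theorem~\ref{thm:two-site}]
We first solve the equations of Proposition~\ref{prop:equations}. Eliminate
$u_2$ from \eqref{eq:B} and \eqref{eq:C}, using
$\gamma\theta-q\br=\gamma\rho(1-q\beta)$. By \eqref{eq:A} we also have
$(1-q)u_{22}=\theta w-qu_1$. Therefore
\begin{align*}
 \gamma\rho(1-q\beta)\,w&=\bigl(q(\gamma-\br)+(1-q)J_1\theta\bigr)u_1,\\
 \gamma\rho(1-q\beta)\,u_{22}&=(J_1\theta^2-qJ_2)\,u_1.
\end{align*}
Adding \eqref{eq:B} and \eqref{eq:C} gives
\[
 \rho u_2+(1-\gamma)(u_1-w)=\bigl(\rho+(1-q)J_1\bigr)u_1 .
\]
Equation \eqref{eq:D} says that $\lambda(1-\beta)u_1=\Delta$.

By \eqref{eq:XY}, the output $\xi_1=2$ requires $v_1=2$, and it then has
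probability $\lambda(1-\beta)$. It leaves a carrier of holes with the law
$\pi_{q\beta}$, because $q^\ell\pi_\beta(\ell)=(1-\beta)\pi_{q\beta}(\ell)$. So
\eqref{eq:XY} applies at site $2$ with $q\beta$ in place of $\beta$. We get
$\PP(\xi_1=2)=\Delta$ and
\begin{align*}
 p_{22}&=\lambda^2(1-\beta)(1-q\beta)u_{22}=\Delta(j_1\theta^2-qj_2),\\
 p_{20}&=\lambda^2(1-\beta)\bigl((1-q\beta)\br w+q\beta u_1\bigr)
        =\Delta\bigl(j_1\theta(1-\theta)+qj_2\bigr).
\end{align*}
Subtraction gives $p_{21}$.

The coefficient of $e_0$ in $X(v_1)$ is $\lambda$ if $v_1=0$, and
$\lambda\beta y_{v_1}$ otherwise. Thus the output $\xi_1=0$ leaves holes with
the law $\pi_\beta$, together with one arrow of color $2$ if $v_1=2$. The next
output is $2$ with probability $\lambda(1-\beta)$ if $v_2=2$, with probability
$\lambda(1-\beta)(1-q)$ if $v_1v_2=21$, and never otherwise. Using \eqref{eq:A},
we obtain
\[
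 p_{02}=\lambda^2(1-\beta)\bigl((\br+\beta\rho)u_2+\beta(u_1-w)\bigr)
 =\Delta\bigl(j_2+j_1(1-\theta)\bigr).
\]
Stationarity of $\xi$, applied to $[\xi_1=2]$, now determines $p_{12}$ through
\[
 p_{12}+qp_{02}=(1-q)\alpha\Delta+p_{20}+qp_{21}.
\]

It remains to use the holes. By \eqref{eq:threshold}, the holes of $\xi$ are
produced by the same recursion as in a first engine of density $\rho_2$. So
Lemma~\ref{lem:mpa}, with $\psi=1$ and $\rho_2$ in place of $\rho_1$, gives
\[
 p_{00}=j_2^2,\qquad p_{00}+p_{02}+p_{01}=j_2,\qquad
 p_{10}+p_{20}=qj_2(1-j_2)+(1-q)J_2 .
\]
These relations determine $p_{01}$ and $p_{10}$, and normalization determines
$p_{11}$. The resulting values are those in \eqref{eq:table}.
\end{proof}

\end{document}
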